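# A short proof of the transition formulas for involution Schubert polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamaker, Marberg and Pawlowski proved transition formulas for involution Schubert polynomials. Their proof in the orthogonal case relies on exhaustive computer checks. We give a short proof by hand. It rests on one lemma: the labels of Bruhat covers of involutions are equivariant under simple transpositions. The same calculation gives the symplectic formula.

## 1. Introduction

### Definitions

Let $s_k=(k,k+1)$, and let $\ell$ be the length function on $S_\infty=\bigcup_n S_n$. The Bruhat order is generated by the relations $w<w\cdot(i,j)$ for $i<j$ with $w(i)<w(j)$. Let $I_n\subset S_n$ and $I_\infty\subset S_\infty$ be the sets of involutions. Throughout, $y\lessdot z$ means that $z$ covers $y$ **among involutions**. This does not depend on $n$, since $S_n$ is a lower ideal. Fixed points count as cycles.

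Let $\circ$ be the Demazure product and $\mathfrak S_w$ the Schubert polynomial of $w$. The *atoms* of $y\in I_\infty$ are the shortest $w$ with $w^{-1}\circ w=y$. They form a nonempty set $\mathcal A(y)$, and
$$\hat{\mathfrak S}_y=\sum_{w\in\mathcal A(y)}\mathfrak S_w .$$

For $i<j$, the involution $\tau_{ij}(y)$ is defined as follows [I, HMP]. Put $A=\{i,j,y(i),y(j)\}$ and number its elements $1,2,\dots$ in increasing order. Then $\tau_{ij}(y)$ agrees with $y$ outside $A$, and on $A$ it is given by the table. In all unlisted cases $\tau_{ij}(y)=y$.

| row | $y$ on $A$ | pairs $ij$ | $\tau_{ij}(y)$ on $A$ |
|---|---|---|---|
| 1 | (1)(2) | 12 | (12) |
| 2 | (12)(3) | 23, 13 | (13)(2) |
| 3 | (1)(23) | 12, 13 | (13)(2) |
| 4 | (12)(34) | 23 | (13)(24) |
| 5 | (12)(34) | 13, 24, 14 | (14)(2)(3) |
| 6 | (13)(24) | 12, 34, 14 | (14)(23) |

Set
$$\hat\Phi^+(y,q)=\{z\in I_\infty: y\lessdot z,\ z=\tau_{qj}(y)\text{ for some }j>q\},$$
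$$\hat\Phi^-(y,p)=\{z\in I_\infty: y\lessdot z,\ z=\tau_{ip}(y)\text{ for some }i<p\}.$$

For the symplectic case, let $F_\infty$ be the $S_\infty$-conjugacy class of $\Theta=(1,2)(3,4)\cdots$. For even $n$, the set $F_n\subset I_n$ of fixed-point-free involutions embeds in $F_\infty$ by appending $(n+1,n+2)\cdots$. For $y\in F_\infty$, let $\hat{\mathfrak S}^{\rm FPF}_y$ be the sum of $\mathfrak S_w$ over the shortest $w$ with $w^{-1}\Theta w=y$. Write $\lessdot_F$ for covers in the Bruhat order on $F_n$. By (F4) below, these do not depend on $n$. Set
$$\hat\Psi^+(y,q)=\{z\in F_\infty: y\lessdot_F z,\ z=(q,j)y(q,j)\text{ for some }j>q\},$$
$$\hat\Psi^-(y,p)=\{z\in F_\infty: y\lessdot_F z,\ z=(i,p)y(i,p)\text{ for some }i<p\}.$$
In [HMP] these four sets may also contain involutions of $\mathbb Z$ outside $I_\infty$ or $F_\infty$. Those contribute zero by convention, so we omit them.

### Results

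**Theorem 1** ([HMP, Theorems 1.5 and 4.17]).

(a) *Let $y\in I_\infty$ and $1\le p\le q=y(p)$. Put $x_{(p,q)}=x_p+x_q$ if $p<q$, and $x_{(p,p)}=x_p$. Then*
$$x_{(p,q)}\,\hat{\mathfrak S}_y=\sum_{z\in\hat\Phi^+(y,q)}\hat{\mathfrak S}_z-\sum_{z\in\hat\Phi^-(y,p)}\hat{\mathfrak S}_z .$$

(b) *Let $y\in F_\infty$ and $1\le p<q=y(p)$. Then*
$$(x_p+x_q)\,\hat{\mathfrak S}^{\rm FPF}_y=\sum_{z\in\hat\Psi^+(y,q)}\hat{\mathfrak S}^{\rm FPF}_z-\sum_{z\in\hat\Psi^-(y,p)}\hat{\mathfrak S}^{\rm FPF}_z .$$

We prove this in a form better suited to induction. For a linear polynomial $\lambda=\sum\lambda_ix_i$ and involutions $y\ne z$, put
$$c_\lambda(y,z)=\lambda_a-\lambda_b,$$
where $a$ and $b$ are the first and last positions at which $y$ and $z$ differ.

**Theorem 2.** *If $y\in I_\infty$ and $y\lambda=\lambda$, then*
$$\lambda\,\hat{\mathfrak S}_y=\sum_{y\lessdot z}c_\lambda(y,z)\,\hat{\mathfrak S}_z ,$$
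*and only finitely many terms are nonzero. The same holds with $F_\infty$, $\lessdot_F$, $\hat{\mathfrak S}^{\rm FPF}$ in place of $I_\infty$, $\lessdot$, $\hat{\mathfrak S}$.*

### Previous proofs

The proof of Theorem 1(a) in [HMP] applies Monk's rule to each atom, then collects and cancels terms. It uses:

- Incitti's classification of covers [I];
- the Can–Joyce–Wyser description of atoms [CJW];
- a covering property and a toggling property of atoms [HMP, Theorems 3.20 and 3.23], proved by reduction to computer searches in $S_8$ and $S_9$.

Marberg and Zhang [MZ] prove an affine analogue for symmetric functions by the same strategy, again with computer calculations. Chou and Hamaker [CH] extend the formula to $\mu$-involutions by generalizing the same two properties, which for involutions they take from [HMP]. Marberg, Morales and Yu [MMY] use the formula as an input. I know of no earlier proof of (a) that avoids these properties.

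Part (b) has a separate proof in [HMP] by divided differences, and a $K$-theoretic extension in [MP]. The authors of [HMP] remark that using divided differences for (a) appears difficult, "as the required case analysis is very complicated."

### What is new

The contribution is the proof. We borrow the idea of applying divided differences from the proof of (b) in [HMP]. Two things remove the complicated case analysis: we treat all invariant $\lambda$ and all covers at once, and we show that $\tau$ is equivariant (Lemma 4).

The proof uses no computer, no Monk's rule, no description of atoms, and neither the covering nor the toggling property. Incitti's theorem that every cover has the form $\tau_{ij}(y)$ is not assumed, and comes out in three lines. The symplectic case follows from the same calculation by extending $\hat{\mathfrak S}^{\rm FPF}$ by zero.

### Standard facts used

Write $s=s_k$ and $\partial_kf=(f-sf)/(x_k-x_{k+1})$.

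**(F1)** The lifting property [BB, Proposition 2.2.7]: the four maps sending $w$ to $\min(w,ws)$, $\max(w,ws)$, $\min(w,sw)$ and $\max(w,sw)$ preserve $\le$ on $S_n$.

**(F2)** The $\mathfrak S_w$ are homogeneous of degree $\ell(w)$ and form a basis of $\mathbb Z[x_1,x_2,\dots]$. If $w=s_{k_1}\cdots s_{k_m}$ is reduced, the coefficient of $\mathfrak S_w$ in $f$ is the constant term of $\partial_{k_1}\cdots\partial_{k_m}f$. See [Man, Chapter 2].

**(F3)** We have
$$\partial_k\hat{\mathfrak S}_y=\begin{cases}0&\text{if }y(k)<y(k+1),\\ \hat{\mathfrak S}_{ys}&\text{if }y(k)=k+1,\\ \hat{\mathfrak S}_{sys}&\text{otherwise.}\end{cases}$$
The same holds for $\hat{\mathfrak S}^{\rm FPF}$, with $0$ in the middle case [HMP1, Theorem 3.11 and Corollary 3.13]. Up to scaling, these are the recurrences by which Wyser and Yong [WY] defined the polynomials.

**(F4)** This is needed only in the symplectic case. The Bruhat order on $F_n$ is generated by length-increasing conjugations by transpositions, which is the definition used in [HMP]. Moreover $y\lessdot_Fz$ if and only if $y<z$ and $\ell(z)=\ell(y)+2$. See [RV, Theorem 4.6 and §5].

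## 2. Pairing involutions

Fix $n$, a simple transposition $s=s_k\in S_n$, and $K=\{k,k+1\}$. Call $y\in I_n$ *low* if $y(k)<y(k+1)$, and *high* otherwise. A low $y$ commutes with $s$ exactly when it fixes $k$ and $k+1$. A high $y$ commutes with $s$ exactly when $K$ is one of its cycles.

Pair $y$ with $ys$ if $y$ commutes with $s$, and with $sys$ if not. In the second case $y(K)\neq K$, so $s$ preserves the relative order of $y(k)$ and $y(k+1)$. Hence the pair containing $y$ always consists of a low element $y^-$ and a high element $y^+$.

Either $y^-<y^-s=sy^-=y^+$, or both $y^-s$ and $sy^-$ lie strictly above $y^-$ and strictly below $y^+$. So $y^+$ is obtained from $y$ by applying the two "max" maps of (F1) in turn, and $y^-$ by applying the two "min" maps. Therefore
$$y\le z\quad\Longrightarrow\quad y^-\le z^-\ \text{ and }\ y^+\le z^+.\tag{1}$$
This is the well-known lifting property for involutions [RS, H].

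**Lemma 3.** *Let $y$ and $z$ be low.*

(a) *$y^+$ covers $y$, and it is the only high cover of $y$.*

(b) *$y\lessdot z$ if and only if $y^+\lessdot z^+$.*

*Proof.* We use (1) throughout.

(a) If $y\le u\le y^+$, then $u^-=y$, so $u\in\{y,y^+\}$. Any high $u\ge y$ satisfies $u\ge y^+$.

(b) We have $y<z$ if and only if $y^+<z^+$. Suppose $y<u<z$. If $u\neq y^+$ then $y^+<u^+<z^+$, and if $u=y^+$ then $y^+<z<z^+$. Conversely, suppose $y^+<u<z^+$. If $u\ne z$ then $y<u^-<z$, and if $u=z$ then $y<y^+<z$. ∎

## 3. The equivariance lemma

We read four facts off the table. In the first three, $z=\tau_{ij}(y)\ne y$.

**(T1)** $A$ is exactly the set where $y$ and $z$ differ. It consists of two cycles of $y$. One contains $i$ and $\min A$, and the other contains $j$ and $\max A$.

**(T2)** The row giving $z$ lists a pair with $i\ge y(i)$, and a pair with $j\le y(j)$.

**(T3)** $y<z$. Indeed, in one-line notation on $A$, each of the following steps swaps an increasing pair of entries:
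$$12\to21,\qquad 213\text{ or }132\to231\to321,$$
$$2143\to2413\to3412\to4312\to4321,\qquad 2143\to4123\to4213\to4231.$$

**(T4)** If $y$ is low, then $y^+=\tau_{k,k+1}(y)$. Indeed, each of $k,k+1$ is sent left of $K$, fixed, or sent right of $K$. The possibilities for low $y$ are FF, LF, FR, LR, RR and LL. In this order, they are the six entries of the table whose pair consists of consecutive numbers.

**Lemma 4.** *Let $y$ and $z$ be low, with $y\lessdot z=\tau_{ij}(y)$. Then $s(i)<s(j)$ and*
$$z^+=\tau_{s(i)\,s(j)}(y^+).$$

*Proof.* **Suppose $K\subseteq A$.** Since $y$ is low, $k$ and $k+1$ lie in different cycles, so $A=K\cup y(K)$. By (T4), $y^+$ and $z$ are then different outputs of the table for the same input on $A$. This happens only in rows 4 and 5. Row 5 lists no consecutive pair, so $y^+$ comes from row 4 and $z$ from row 5. Thus, on $A$,
$$s=(23),\qquad y^+=(13)(24),\qquad z=(14)(2)(3),\qquad z^+=(14)(23).$$
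Now $s$ sends the pairs $13,24,14$ of row 5 to the pairs $12,34,14$ of row 6, as required.

**Suppose $K\not\subseteq A$.** Then $s$ is increasing on $A$, so $s(i)<s(j)$. Since the table depends only on relative order,
$$szs=\tau_{s(i)\,s(j)}(sys).\tag{2}$$

- *Neither $y$ nor $z$ commutes with $s$.* Then (2) is the claim.
- *Both commute with $s$.* Both fix $k$ and $k+1$, so $K\cap A=\varnothing$ by (T1). Passing to $y^+$ and $z^+$ adds the same 2-cycle outside $A$, and the claim follows.
- *Only $z$ commutes with $s$.* By (2) and (T3), $y<y^+=sys<szs=z$. This contradicts $y\lessdot z$.
- *Only $y$ commutes with $s$.* Then $A\cap K$ is a single point $f$, fixed by $y$. So we are in rows 1–3, where $f$ is an end of $A$ and $z$ exchanges the two ends. Since $z$ is low and fixes the other point of $K$, either $f=\max A=k$ or $f=\min A=k+1$.

The last case leaves four configurations. Number $A\cup K$ increasingly and omit fixed points:

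| $y\to z$ | pairs $ij$ | $s$ | $y^+\to z^+$ | pairs $s(i)s(j)$ |
|---|---|---|---|---|
| id → (12) | 12 | (23) | (23) → (13) | 13 |
| id → (23) | 23 | (12) | (12) → (13) | 13 |
| (12) → (13) | 23, 13 | (34) | (12)(34) → (14) | 24, 14 |
| (34) → (24) | 23, 24 | (12) | (12)(34) → (14) | 13, 14 |

The last two columns are instances of rows 3, 2, 5 and 5 respectively. ∎

**Corollary 5** (Incitti [I]). *If $y\lessdot z$, then $z=\tau_{ij}(y)$ for some $i<j$.*

*Proof.* Induct on $\ell(z)$. Since $z\ne1$, we can choose $s$ so that $z$ is high. If $y$ is low, then $z=y^+$ by Lemma 3(a), and (T4) applies. If $y$ is high, then $y^-\lessdot z^-$ by Lemma 3(b), and we apply the induction hypothesis and Lemma 4. ∎

## 4. The orthogonal formula

Let $y\in I_n$, and let $\lambda$ be a $y$-invariant linear form in $x_1,\dots,x_n$. By (T1),
$$c_\lambda(y,z)=\lambda_i-\lambda_j\qquad\text{whenever } z=\tau_{ij}(y)\neq y.\tag{3}$$

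If $y$ is high, then $s\lambda$ is $y^-$-invariant. This is clear when $y^-=sys$. Otherwise $K$ is a cycle of $y$, so $\lambda$ is fixed by $s$ and by $y^-=ys$.

Let $y\lessdot z$ both be high. By Lemma 3(b) and Corollary 5, $z^-=\tau_{ij}(y^-)$ for some $i<j$. Lemma 4 and (3) then give
$$c_\lambda(y,z)=\lambda_{s(i)}-\lambda_{s(j)}=c_{s\lambda}(y^-,z^-).\tag{4}$$

Now let $(P_y)_{y\in I_n}$ be any family of polynomials such that, for each $k<n$,
$$\partial_kP_y=\begin{cases}0&\text{if $y$ is low,}\\P_{y^-}&\text{if $y$ is high.}\end{cases}\tag{R}$$
For $y$-invariant $\lambda$, define the error term
$$E(y,\lambda)=\lambda P_y-\sum_{y\lessdot z\in I_n}c_\lambda(y,z)P_z .$$

**Proposition 6.** *For $k<n$, $\partial_kE(y,\lambda)$ equals $0$ if $y$ is low, and $E(y^-,s\lambda)$ if $y$ is high.*

*Proof.* The Leibniz rule and (R) give
$$\partial_kE(y,\lambda)=(\lambda_k-\lambda_{k+1})P_y+(s\lambda)\,\partial_kP_y-\sum_{\substack{y\lessdot z\\ z\text{ high}}}c_\lambda(y,z)P_{z^-}.$$

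Let $y$ be low. The middle term vanishes, and by Lemma 3(a) the sum has the single term $z=y^+$. By (T4) and (3), this term cancels the first.

Let $y$ be high. The middle term is $(s\lambda)P_{y^-}$. By Lemma 3, the covers of $y^-$ are $y$ itself and the elements $z^-$ occurring in the sum. The first term is $-c_{s\lambda}(y^-,y)P_y$ by (T4) and (3). The coefficients in the sum are $c_{s\lambda}(y^-,z^-)$ by (4). So the total is $E(y^-,s\lambda)$. ∎

**Proof of Theorem 2 for $I_\infty$.** Fix $w\in S_\infty$. Choose $n$ so that $w,y\in S_n$ and $\lambda$ involves only $x_1,\dots,x_n$. By (F3), the family $P_z=\hat{\mathfrak S}_z$ satisfies (R).

Only $P_1$ has a nonzero constant term, and $1$ covers nothing. So every error term has constant term zero. By Proposition 6, any product of operators $\partial_k$ with $k<n$ sends $E(y,\lambda)$ to zero or to another error term. By (F2), the coefficient of $\mathfrak S_w$ in $E(y,\lambda)$ is zero.

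The polynomial $\mathfrak S_w$ can occur in $\hat{\mathfrak S}_z$ only for $z=w^{-1}\circ w$, which lies in $I_n$. So the two sides of Theorem 2 have the same coefficient of $\mathfrak S_w$, for every $w$. Finally, the left side is a polynomial and the sets $\mathcal A(z)$ are nonempty and disjoint, so only finitely many terms on the right are nonzero. ∎

**Proof of Theorem 1(a).** Take $\lambda=x_{(p,q)}$ in Theorem 2. Let $y\lessdot z$, and let $a,b$ be the first and last positions where $y$ and $z$ differ. By Corollary 5, (T1) and (T2),
$$a\in\{p,q\}\iff z\in\hat\Phi^+(y,q),\qquad b\in\{p,q\}\iff z\in\hat\Phi^-(y,p).$$
So $\lambda_a-\lambda_b$ is the coefficient of $\hat{\mathfrak S}_z$ asserted in (a). ∎

## 5. The symplectic formula

First, $\lessdot_F$ and $\lessdot$ agree on $F_n$. Clearly $y\lessdot z$ implies $y\lessdot_Fz$. Conversely, let $y\lessdot_Fz$. By (F4), an involution $u$ with $y<u<z$ has length $\ell(y)+1$, so $u=yt$ for a transposition $t$. Then $t$ commutes with $y$. As $y$ has no fixed points, $t$ is a cycle of $y$. This gives $u<y$, a contradiction.

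**Proof of Theorem 2 for $F_\infty$.** Fix $w$. Choose an even $n$ so that $w\in S_n$, $y\in F_n$, and $\lambda$ involves only $x_1,\dots,x_n$. Put
$$P_z=\hat{\mathfrak S}^{\rm FPF}_z\ \text{ for }z\in F_n,\qquad P_z=0\ \text{ for }z\in I_n\setminus F_n.$$
This family satisfies (R) by (F3), because $z^-$ has a fixed point whenever $z$ has one or has $K$ as a cycle.

Call a linear form $\mu$ *even* if every value occurs an even number of times among $\mu_1,\dots,\mu_n$. Our $\lambda$ is even, and permuting variables preserves evenness.

We claim that $E(u,\mu)$ has constant term zero whenever $u\in I_n$ and $\mu$ is even and $u$-invariant. The only $P_z$ with nonzero constant term is $P_\theta$, where $\theta=(1,2)\cdots(n-1,n)$. So suppose $u\lessdot\theta$. All cycles of $\theta$ are adjacent pairs, so this cover comes from row 1. Thus $u$ is $\theta$ with one cycle $(i,i+1)$ split into fixed points. The other coefficients of $\mu$ are paired off by $u$, so evenness forces $\mu_i=\mu_{i+1}$. Hence $c_\mu(u,\theta)=0$, proving the claim.

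By Proposition 6 and (F2), the coefficient of $\mathfrak S_w$ in $E(y,\lambda)$ is zero. Since $\mathfrak S_w$ can occur in $\hat{\mathfrak S}^{\rm FPF}_z$ only for $z=w^{-1}\Theta w\in F_n$, we conclude as before. ∎

**Proof of Theorem 1(b).** Take $\lambda=x_p+x_q$. A cover $y\lessdot_Fz$ comes from row 4 or row 6, on some four-element set $A$. For the pairs supplied by (T2) in these rows, $\tau_{ij}(y)=(i,j)y(i,j)$. So $\min A\in\{p,q\}$ implies $z\in\hat\Psi^+(y,q)$.

Conversely, suppose $z=(q,j)y(q,j)$ with $j>q$. Then $A=\{p,q,j,y(j)\}$. The cycle $\{p,q\}$ does not contain $\max A$, so by (T1) it contains $\min A$.

Symmetrically, $\max A\in\{p,q\}$ if and only if $z\in\hat\Psi^-(y,p)$. Theorem 2 now gives (b). ∎

## 6. A by-product

Theorem 1 is now fully proved. We note that Lemma 4 also gives a proof by hand of the covering property [HMP, Theorem 3.20(a)], which was originally checked by computer.

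**Proposition 7.** *Let $v\in\mathcal A(y)$ and $w=v\cdot(i,j)\in\mathcal A(z)$, with $i<j$ and $\ell(w)=\ell(v)+1$. Then $y\lessdot z=\tau_{ij}(y)$.*

*Proof.* Induct on $\ell(w)$, and choose $s=s_k$ with $ws<w$. Since $\partial_k\mathfrak S_w=\mathfrak S_{ws}$, comparing Schubert coefficients in (F3) shows that $z$ is high and $ws\in\mathcal A(z^-)$.

If $v=ws$, then $(i,j)=s$ and $y=z^-$, so Lemma 3(a) and (T4) apply.

Otherwise $s(i)<s(j)$, and $vs<v$ by (F1). As for $w$, it follows that $y$ is high and $vs\in\mathcal A(y^-)$. Since $ws=vs\cdot(s(i),s(j))$, induction gives $y^-\lessdot z^-=\tau_{s(i)\,s(j)}(y^-)$. Lemmas 3(b) and 4 finish the proof. ∎
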